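\documentclass{amsart}

\usepackage{amsthm, amsfonts, amssymb, amsmath, times}
\usepackage{paralist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Pic}{{\rm Pic}}
\renewcommand{\O}{{\mathcal O}}
\renewcommand{\L}{{\mathcal L}}
\newcommand{\Proj}{{\mathbb P}}

\def\geq{\geqslant}
\def\leq{\leqslant}

\begin{document}

\title[A short proof for some non--effective rays]{A short proof of the Ciliberto--Miranda theorem on non--effective rays for blow--ups of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Ciliberto and Miranda: if $d\geq 4$, $2\leq m\leq d$ and $k\geq 1$, no plane curve of degree $kd$ has multiplicity at least $k(d-m)$ at one general point and at least $k$ at $m(2d-m)$ further general points. The proof uses one differentiation and restriction to one smooth curve.
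\end{abstract}

\maketitle

\section*{Introduction}

A question of Massarenti and Mella, about quartics singular at one general point and passing through twelve more, led Ciliberto and Miranda \cite{CM} to the following linear systems in the complex projective plane. Given $d\geq 1$ and $0\leq m\leq d$, set $n=m(2d-m)$ and take general points $p_0,\ldots,p_n$. For $k\geq 1$ write
$$
k\xi_{d,m}=\L_{kd}(k(d-m),k^n)
$$
for the system of curves of degree $kd$ whose multiplicity is at least $k(d-m)$ at $p_0$ and at least $k$ at each of $p_1,\ldots,p_n$. The purpose of this note is to give a simpler proof of their result:

\begin{theorem}[Ciliberto--Miranda]\label{thm:main} Let $k$ be a positive integer.\\
\begin{inparaenum}
\item[(a)] If $d\geq 4$ and $2\leq m\leq d$, then $k\xi_{d,m}$ is empty.\\
\item[(b)] The system $\xi_{d,0}$ has dimension $d$, and its members are the sums of $d$ lines through $p_0$. If $\xi$ is $\xi_{d,1}$ or $\xi_{2,2}$, then $\xi$ is a pencil of rational curves, $k\xi$ has dimension $k$, and its members are the sums of $k$ members of $\xi$. In particular, every irreducible curve contained in a member of $k\xi$ is a component of a member of $\xi$.\\
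\item[(c)] Both $\xi_{3,2}$ and $\xi_{3,3}$ are the system of cubics through nine general points. This has a single member $C$, and $kC$ is the only member of $k\xi_{3,2}$ and of $k\xi_{3,3}$.
\end{inparaenum}
\end{theorem}

The substance lies in (a), whose cases $m=d-1$ and $m=d$ are Nagata's theorem on $d^2$ points \cite{N}. For each $k$ the statement holds on a dense Zariski open set of configurations, so at very general points it holds for all $k$ at once. On the blow--up at such points, the classes in (a) have square zero and span non--effective rays on the boundary of the Mori cone, the \emph{good rays} of \cite{CHMR}.

The proof in \cite{CM} degenerates the plane to a union of two surfaces. It treats $m=2$ by Cremona transformations and refined matching conditions for every twist of the limit bundle, continues by induction on $m$, and quotes Nagata's theorem for $m\geq d-1$. The sequel \cite{CM2} takes Theorem \ref{thm:main} as a base case. Nagata's inequality, recently proved for ten or more points in \cite{O}, does not by itself exclude the systems with $m\leq d-2$, since they satisfy it. Closer to our subject is the separate treatment of the square case in \cite[\S 2]{O}. There all the points move towards a smooth curve, a rescaled limit is constructed on its normal bundle, and the two top coefficients of this limit give a contradiction.

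Our proof constructs no limit curve, and it treats all the pairs $(d,m)$ in (a) together, Nagata's cases included. The idea is to \emph{lower one multiplicity by one}. If $k\xi_{d,m}$ had a member, differentiating its equation with respect to $p_n$ would show that
$$
\L_{kd}(k(d-m),k^{n-1},k-1)
$$
contains a pencil (\S\ref{sec:diff}). But for points on a smooth curve of genus at least two this larger system has just one member, because a general line bundle of degree one on such a curve has no sections (\S\ref{sec:curve}). We put the two facts together in \S\ref{sec:proof}, and check the easy parts (b) and (c) in \S\ref{sec:rest}. We quote only textbook results: Bertini's theorems, adjunction and Jacobi inversion.

Neither of the two tools is new. Placing the points on a curve which then splits off repeatedly is Nagata's idea \cite{N}; see also \cite[\S 3]{CM}, and \cite{HR} for refinements that exploit the genus. Differentiation with respect to a moving point is the method of Ein--Lazarsfeld \cite{EL} and Xu \cite{X}, and Ran \cite{R} credits Xu with a simple proof of Nagata's result by this method. Lemma \ref{lem:diff} is a form of the known principle that multiplicities assigned at general points are attained exactly (compare \cite{CM1}). The usual outcome of differentiation, Xu's inequality $e^2\geq \sum m_i^2-m_j$ for an integral curve of degree $e$ and multiplicities $m_i>0$, is satisfied by $k\xi_{d,m}$. What this note adds is the observation that the derivative itself lies in a system for which Nagata's splitting argument still works.

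\section{The differentiation method}\label{sec:diff}

Let $S$ be a smooth irreducible complex projective surface, $M$ a line bundle on $S$, and $V\subseteq H^0(S,M)$ a vector subspace. For $p\in S$ and $j\geq 0$, let $V(-jp)$ be the subspace of sections of multiplicity at least $j$ at $p$. It is the kernel of a matrix whose entries are, locally, regular functions of $p$. Hence its dimension is upper semicontinuous in the Zariski topology. The same holds when multiplicities are imposed at several distinct moving points.

\begin{lemma}\label{lem:diff}
Let $k\geq 1$. If $\dim V(-(k-1)q)\leq 1$ for some $q\in S$, then $V(-kp)=0$ for general $p\in S$.
\end{lemma}

\begin{proof}
Suppose not. By semicontinuity there is a dense open set of points $p$ on which $\dim V(-(k-1)p)\leq 1$ and the spaces $V(-kp)$ form a vector bundle of positive rank. In this set take a small ball $U$, with coordinates $x,y$, over which $M$ is trivial and there is a holomorphic map
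$$
U\longrightarrow V,\qquad p=(a,b)\longmapsto F_p,\qquad\text{with}\quad 0\neq F_p\in V(-kp).
$$
Expand $F_p$ at $p$:
$$
F_p(x,y)=\sum_{r,s\geq 0}c_{rs}(a,b)\,(x-a)^r(y-b)^s .
$$
The functions $c_{rs}$ are holomorphic on $U$. Among those which are not identically zero, choose one with $\mu=r+s$ minimal. Since $\mu\geq k\geq 1$, we may assume $r\geq 1$, exchanging the coordinates if necessary.

The derivative $G_p=\partial F_p/\partial a$ lies in $V$, because $V$ does not depend on $p$. In its expansion at $p$, the terms obtained by differentiating the coefficients have degree at least $\mu$. The other terms have degree at least $\mu-1$, and include
$$
-r\,c_{rs}(a,b)\,(x-a)^{r-1}(y-b)^s .
$$
So at a point $p$ where $c_{rs}\neq 0$, the sections $F_p$ and $G_p$ have multiplicities exactly $\mu$ and $\mu-1$. They are therefore independent elements of $V(-(k-1)p)$, a contradiction.
\end{proof}

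\section{Points on a curve of genus at least two}\label{sec:curve}

In this section we find points for which the hypothesis of Lemma \ref{lem:diff} holds. The surface $S$ is still arbitrary.

\begin{proposition}\label{prop:unique}
Let $C\subset S$ be a smooth irreducible curve of genus $g\geq 2$ with $n=C^2>g$. Fix $k\geq 1$ and $q\in C$, and let $p_1,\ldots,p_{n-1}$ be general points of $C$. Then $kC$ is the only divisor in $|kC|$ with multiplicity at least $k$ at $p_1,\ldots,p_{n-1}$ and at least $k-1$ at $q$.
\end{proposition}

\begin{proof}
Consider the class
$$
\eta=C|_C-p_1-\cdots-p_{n-1}-q\in\Pic^0(C).
$$
As $n-1\geq g$, the map $C^{n-1}\to \Pic^0(C)$ sending $(p_1,\ldots,p_{n-1})$ to $\eta$ is surjective, by Jacobi inversion. So is the map sending it to $j\eta$, for each $j\geq 1$, since a complex torus is a divisible group. The classes $z-q$, with $z\in C$, form a closed curve in $\Pic^0(C)$, which has dimension $g\geq 2$. The preimage of this curve under each of our maps is thus a proper closed subset of $C^{n-1}$. Hence general points $p_i$ are distinct from each other and from $q$, and
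\begin{equation}\label{eq:noneff}
j\eta+q \ \text{ is not effective for } j=1,\ldots,k.
\end{equation}

Now let $1\leq j\leq k$, and let $D\in|jC|$ have multiplicity at least $j$ at the $p_i$ and at least $j-1$ at $q$. If $D$ did not contain $C$, then
$$
D|_C-j(p_1+\cdots+p_{n-1})-(j-1)q
$$
would be an effective divisor of class $j\eta+q$, contrary to \eqref{eq:noneff}. So $D$ contains $C$. Since $C$ is smooth, removing it lowers each of these multiplicities by one, and $D-C$ satisfies the same conditions with $j-1$ in place of $j$. Starting from $j=k$ we remove $C$ in this way $k$ times. What is left is effective and linearly equivalent to zero, so it is zero.
\end{proof}

\section{The proof of part (a)}\label{sec:proof}

Let $S$ be the blow--up of the plane at $p_0$, with exceptional curve $E$, and let $H$ be the pull--back of a line. For $1\leq m\leq d$ set
$$
L=dH-(d-m)E=mH+(d-m)(H-E).
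$$
Then $k\xi_{d,m}$ is identified with the system of divisors in $|kL|$ having multiplicity at least $k$ at the points $p_1,\ldots,p_n$ of $S\setminus E$. The system $|L|$ is base point free, as $|H|$ and $|H-E|$ are, and $L^2=m(2d-m)=n>0$. By Bertini's theorems a general $C\in|L|$ is smooth and irreducible. By adjunction its genus is
\begin{equation}\label{eq:genus}
g=\binom{d-1}{2}-\binom{d-m}{2}=\sum_{i=2}^m(d-i).
\end{equation}

Assume $d\geq 4$ and $m\geq 2$. Then
$$
2\leq d-2\leq g<md\leq n,
$$
so Proposition \ref{prop:unique} applies to $C$. Choose $q,p_1,\ldots,p_{n-1}\in C\setminus E$ as in that proposition, and let $V\subseteq H^0(S,\O_S(kL))$ be the space of sections with multiplicity at least $k$ at $p_1,\ldots,p_{n-1}$. The proposition says that $\dim V(-(k-1)q)=1$. By Lemma \ref{lem:diff}, $V(-kp_n)=0$ for a general point $p_n\in S$. Thus $k\xi_{d,m}$ is empty for one configuration of distinct points $p_0,\ldots,p_n$, and by semicontinuity it is empty for a general one. This proves Theorem \ref{thm:main}(a).

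\section{The proof of parts (b) and (c)}\label{sec:rest}

A curve of degree $d$ with multiplicity $d$ at $p_0$ is defined by a binary form of degree $d$, which gives the assertion on $\xi_{d,0}$.

Next let $\xi$ be $\xi_{d,1}$ or $\xi_{2,2}$, and keep the notation $S,L$ of \S\ref{sec:proof}. In these cases $g=0$ by \eqref{eq:genus}, and
$$
\dim|L|=\binom{d+2}{2}-\binom{d-m+1}{2}-1=n+1.
$$
Impose the $n$ general points one at a time. Each cuts out a hyperplane of the previous system, and this hyperplane varies with the point. The general member therefore stays smooth and irreducible, because a proper closed subset of a projective space contains only finitely many hyperplanes. So $\xi$ is a pencil whose general member on $S$ is a smooth rational curve.

Let $\Gamma$ be the proper transform of such a member on the blow--up $X$ of $S$ at $p_1,\ldots,p_n$. Since $\Gamma\cong\Proj^1$ and $\Gamma^2=0$, we have exact sequences
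$$
0\to\O_X((j-1)\Gamma)\to\O_X(j\Gamma)\to\O_{\Proj^1}\to 0,
$$
which give $h^0(X,\O_X(k\Gamma))\leq k+1$. If $s_0,s_1$ span the pencil, the $k+1$ sections $s_0^is_1^{k-i}$ are independent, so they form a basis. Every member of $k\xi$ is then defined by a binary form of degree $k$ in $s_0,s_1$, and factoring this form completes the proof of (b).

Finally, $k\xi_{3,2}$ and $k\xi_{3,3}$ are both $\L_{3k}(k^9)$ by definition. Any nine points lie on a cubic $C$, and $kC$ belongs to this system. By semicontinuity it suffices to find nine points for which there is no other member. Take general points $q_1,\ldots,q_9$ of a smooth cubic $C$, so that the degree zero class $\eta=C|_C-q_1-\cdots-q_9$ satisfies $j\eta\neq 0$ for $1\leq j\leq k$. None of these classes $j\eta$ is effective, so $C$ splits off $k$ times from any member of $\L_{3k}(k^9)$, as in the proof of Proposition \ref{prop:unique}. This proves (c).

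\end{document}
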